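\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tk}{\mathrm{t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\title{A Non-Conformal Gap Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a thickness for compact subsets of $\R^d$ using ellipsoids of unrestricted shape, and we prove a Gap Lemma for it: the arithmetic sum of sufficiently many sets of given thickness has non-empty interior. It follows that every self-affine set not contained in a hyperplane has an iterated sum with non-empty interior, which answers a question of Feng and Wu. We also treat non-linear systems, with no conformality or bunching assumption. The limit set of a real-analytic IFS has an iterated sum with non-empty interior if and only if it is not contained in finitely many parallel hyperplanes. For $C^\infty$ systems this criterion is false, and we show that it is enough not to lie in a smooth hypersurface.
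\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Historical context}

The arithmetic sum of compact sets $K_1,\dots,K_n\subset\R^d$ is the set of points $x_1+\dots+x_n$ with $x_i\in K_i$. We write $nK$ for the sum of $n$ copies of $K$. Following \cite{FW}, we call $K$ \emph{arithmetically thick} if $nK$ has non-empty interior for some $n$.

On the line, the basic tool is Newhouse's Gap Lemma \cite{N}. It implies that the sum of two Cantor sets contains an interval when the product of their thicknesses is at least $1$. Its versions for many summands \cite{CHM,A} show that every Cantor set of positive Newhouse thickness is arithmetically thick.

Biebler \cite{B} obtained a Gap Lemma in the plane, for limit sets of holomorphic Iterated Function Systems (IFS's). The order of the line is not available there. Instead, he compares each piece of the Cantor set with an inner and an outer disk, requires the sons of a piece to be small and well spread, and keeps a point of one set well inside a piece of the other at every step of an induction. Yavicoli \cite{Y} proved a Gap Lemma for systems of balls in $\R^d$, and Howat \cite{H} studied a thickness adapted to a fixed matrix. Nassiri and Zareh Bidaki \cite{NZ} gave a criterion for stable intersections under a bunching condition.

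Iterated sums in $\R^d$ were studied by Feng and Wu. They call $K$ uniformly non-flat if, for some $\epsilon>0$, no set $K\cap B(x,r)$ with $x\in K$ and $0<r\le\operatorname{diam}K$ lies within distance $\epsilon r$ of a hyperplane.

\begin{thm}[Feng--Wu \cite{FW}]
A uniformly non-flat compact set is arithmetically thick. So is a self-affine set in $\R^d$ not contained in a hyperplane, in each of the following cases:
\begin{enumerate}
\item $d=2$;
\item the linear parts of the IFS commute;
\item they generate an irreducible semigroup containing a matrix with a simple dominant eigenvalue.
\end{enumerate}
\end{thm}

Kominers \cite{K} recently improved their bound on the number of thick summands. Feng and Wu left two problems open. Is \emph{every} self-affine set which is not contained in a hyperplane arithmetically thick? And what happens for IFS's which are neither linear nor conformal?

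In both problems the pieces become arbitrarily eccentric, and their shapes depend on the choices made during the induction. There is then no largest piece to subdivide, and no fixed family of balls or boxes to work with.

\subsection{Main results}

Like Biebler, we work with nested pieces, but we let every piece carry its own ellipsoid, and we compare a son only with its father. This gives a thickness $\tk(K)$, defined in Definition \ref{def:thick}, which is invariant under all invertible affine maps. Our Gap Lemma is the following.

\begin{thmA}
For every $d\ge1$ and $\kappa>0$ there is an integer $n_0(d,\kappa)$ with the following property. If $n\ge n_0$ and $K_1,\dots,K_n\subset\R^d$ are compact sets with $\tk(K_i)>\kappa$ for all $i$, then $K_1+\dots+K_n$ has non-empty interior.
\end{thmA}

The second result says that dynamically defined sets have positive thickness unless they are degenerate. All our IFS's consist of finitely many contracting diffeomorphisms (Definition \ref{def:ifs}).

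\begin{thmB}
Let $K\subset\R^d$ be the limit set of an IFS.
\begin{enumerate}
\item If the IFS is affine and $K$ is not contained in a hyperplane, then $\tk(K)>0$, with a lower bound which is uniform over nearby affine IFS's.
\item If the IFS is $C^\infty$ and $K$ is not contained in a $C^\infty$ hypersurface, then $\tk(K)>0$.
\item If the IFS is real-analytic and $F$ is a real-analytic map from a neighborhood of $K$ to $\R^q$, then $F(K)$ is a finite union of compact sets, each of which is a point or has positive thickness inside its affine hull.
\end{enumerate}
\end{thmB}

Together they solve the first problem of Feng and Wu, and give a complete answer to the second one for analytic systems.

\begin{corC}
\leavevmode
\begin{enumerate}
\item A self-affine set in $\R^d$ is arithmetically thick if and only if it is not contained in a hyperplane.
\item Let $X$ be the limit set of a real-analytic IFS, or its image under a real-analytic map. Then $X$ is arithmetically thick if and only if it is not contained in a finite union of parallel hyperplanes.
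\item The limit set of a $C^\infty$ IFS is arithmetically thick if it is not contained in a $C^\infty$ hypersurface.
\end{enumerate}
\end{corC}

\begin{proof}
The conditions in 1 and 2 are clearly necessary. Sufficiency in 1 and 3 is immediate from Theorems A and B. For 2, write $X=X_1\cup\dots\cup X_l$ as in Theorem B, and let $V_j$ be the direction of the affine hull of $X_j$. A linear form vanishing on all the $V_j$ takes finitely many values on $X$, so it is zero by hypothesis. Thus $V_1+\dots+V_l$ is the whole space. By Theorem A, for $n$ large each $nX_j$ contains a non-empty open subset of a translate of $V_j$. Hence $nX_1+\dots+nX_l\subset(nl)X$ has non-empty interior.
\end{proof}

By affine invariance, in cases 1 and 3 a single $n$ works for all the sums $A_1K+\dots+A_nK$ with $A_i\in GL_d(\R)$. We show in Section 3 that statement 2 fails for $C^\infty$ systems. We do not treat systems of finite smoothness. Our bound for $n_0$ is explicit but very large, and the bounds of \cite{FW,K} are much better where they apply.

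The new point in the proof of Theorem A is the rule that decides which pieces to subdivide. We keep the $n$ current ellipsoids in a position where none of them is essential in any direction. This can be done by subdividing them at speeds given by the stationary measure of a Markov chain, and we prove that these speeds are comparable, uniformly in $n$.

\subsection{Organization of the paper}

Section 2 contains the definitions. Section 3 gives two examples: self-affine sets, for which we prove part 1 of Theorem B, and a smooth counterexample. Theorem A is proved in Section 4, and the rest of Theorem B in Section 5.

\section{Definition of the thickness}

A \emph{form} is a symmetric positive definite $d\times d$ matrix. We write $P\le Q$ when $Q-P$ is positive semidefinite. The ellipsoid of a form $P$ is
$$\E(P)=\{P^{1/2}x : |x|\le1\},$$
where $|\cdot|$ is the Euclidean norm. We have $P\le Q$ if and only if $\E(P)\subset\E(Q)$. A \emph{cell} is a pair $(c,P)$ made of a point $c\in\R^d$, its center, and a form $P$.

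\begin{definition}\label{def:thick}
Let $K\subset\R^d$ be compact and let $0<\kappa\le1/8$. A \emph{$\kappa$-system} for $K$ is a rooted tree, each vertex of which carries a cell and has finitely many sons, with the following properties.
\begin{itemize}
\item[(T1)] If $(c',P')$ is a son of $(c,P)$, then $\kappa P\le P'\le\frac12P$.
\item[(T2)] The centers $c'$ of the sons of any cell $(c,P)$ satisfy
$$c+\E(P)\ \subset\ \conv\{c'\}\ \subset\ c+\kappa^{-1}\E(P).$$
\item[(T3)] Along every infinite branch, the centers converge to a point of $K$.
\end{itemize}
The \emph{thickness} $\tk(K)$ is the supremum of the $\kappa$ for which $K$ has a $\kappa$-system. It is $0$ if there is none.
\end{definition}

\begin{remark}
A $\kappa$-system is also a $\kappa'$-system for $\kappa'<\kappa$. An invertible affine map $x\mapsto Ax+b$ acts on cells by $(c,P)\mapsto(Ac+b,APA^T)$ and preserves the three conditions. So it preserves the thickness.
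\end{remark}

The next definition is a relation between pieces of different summands.

\begin{definition}
Let $P_1,\dots,P_n$ be forms and let $S=\frac1n\sum_iP_i$. They are \emph{balanced} if $\tr(S^{-1}P_i)=d$ for every $i$.
\end{definition}

For balanced forms we have $P_i\le dS$, so each of them accounts for at most a fraction $d/n$ of the sum in every direction. This is the analogue for forms of the radial isotropic position of Barthe \cite{Ba} and Forster \cite{F}.

\begin{definition}\label{def:ifs}
An \emph{IFS} is a finite family of maps $f_a:U\to U$ of an open set $U\subset\R^d$, each of which is a diffeomorphism onto its image with Lipschitz constant less than $1$, such that there is a non-empty compact set $K\subset U$ with $K=\bigcup_af_a(K)$. We call $K$ the \emph{limit set}. It is \emph{self-affine} if the $f_a$ are affine. For a word $w=a_1\dots a_j$ we put $f_w=f_{a_1}\circ\dots\circ f_{a_j}$, and we call $f_w(K)$ a \emph{piece} of $K$.
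\end{definition}

Submanifolds and hypersurfaces are embedded. They need not be closed or connected.

\section{Two examples}

\subsection{Self-affine sets}

We prove part 1 of Theorem B. Let $A_w$ be the linear part of $f_w$. Since $K$ is not contained in a hyperplane, its convex hull contains a closed ball of some center $b$ and radius $3\rho>0$. Choose $N$ so large that $\|A_v\|<1/2$ for all words $v$ of length $N$, and that every point of $K$ is within $\rho$ of one of the corresponding points $f_v(b)$. Comparing support functions, we see that the convex hull of these points contains the ball of center $b$ and radius $2\rho$.

To each word $w$ whose length is a multiple of $N$ we attach the cell $(f_w(b),\rho^2A_wA_w^T)$. The sons of $w$ are the words $wv$ with $v$ of length $N$. For $\kappa$ small, (T1) and (T2) hold at the empty word, and they still hold after a small perturbation of the affine maps. The cell of $w$ and its sons are the images under $f_w$ of the root and its sons, so (T1) and (T2) hold at every vertex. Condition (T3) is clear. \qed

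\medskip
For instance, the image of the middle-third Cantor set under $x\mapsto(x,x^2,x^3)$ is self-affine and has positive thickness. It lies on a smooth curve, and the linear parts of its natural IFS are triangular and do not commute. So it meets none of the hypotheses of the theorem of Feng and Wu.

\subsection{A smooth counterexample}

Let $C$ be the set of numbers $x=\sum_{j\ge1}2\epsilon_j4^{-j}$ with $\epsilon_j\in\{0,1\}$. Let $\chi$ be a smooth $1$-periodic function equal to $0$ on $[0,\frac16]$ and to $1$ on $[\frac12,\frac23]$. For $\eta>0$, the function
$$\phi(x)=\eta\sum_{j\ge1}4^{-j^2}\chi(4^{j-1}x)$$
is $C^\infty$, and it equals $\eta\sum_j\epsilon_j4^{-j^2}$ on $C$. Conjugate the two maps $(x,y)\mapsto(\frac{x+2\epsilon}4,\frac y4)$, $\epsilon\in\{0,1\}$, by $(x,y)\mapsto(x,y+\phi(x))$. For $\eta$ small we get a $C^\infty$ IFS of the plane, whose limit set $K$ is the graph of $\phi$ over $C$.

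The set $K$ contains the points $(2\cdot4^{-j},\eta4^{-j^2})$. A linear form with finitely many values on $K$ must vanish at these points for $j$ large, so it is zero. Thus $K$ is not contained in finitely many parallel lines. But for every $j$, the second projection of $nK$ is covered by $(n+1)^j$ intervals of length $O(n4^{-j^2})$. So $nK$ has measure zero for every $n$.

\section{Proof of Theorem A}

We may assume that $\kappa\le1/8$, and we fix a $\kappa$-system for each $K_i$. We put
$$H=2/\kappa,\qquad L=\big\lceil(5H^3)^{6H^2d+1}\big\rceil,$$
and we assume that
\begin{equation}\label{eq:n}
n\ge Ld^2\kappa^{-2L-4}.
\end{equation}

\subsection{The speeds of subdivision}

Let $P_1,\dots,P_n$ and $\Delta_1,\dots,\Delta_n$ be forms, and let $S=\frac1n\sum_iP_i$. The form $\Delta_i$ will be the rate at which $P_i$ decreases under subdivision. We put
$$m_{ij}=\tr(S^{-1}\Delta_iS^{-1}P_j)>0$$
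and we consider the equations
\begin{equation}\label{eq:stat}
r_i\sum_jm_{ij}=\sum_jr_jm_{ji}\qquad(1\le i\le n).
\end{equation}
They describe the stationary measures of an irreducible Markov chain with jump rates $m_{ij}$. So their solutions form a line, spanned by a positive vector, and this line depends smoothly on the $m_{ij}$. We call \emph{speeds} the solution with $\min_ir_i=1$. It is a locally Lipschitz function of the forms.

\begin{lemma}\label{lem:speeds}
If $P_1,\dots,P_n$ are balanced and $\frac12P_i\le\Delta_i\le\kappa^{-1}P_i$ for all $i$, then all the speeds lie in $[1,L]$.
\end{lemma}

\begin{proof}
The numbers $g_{ij}=\tr(S^{-1}P_iS^{-1}P_j)$ are symmetric in $i$ and $j$. Since the forms are balanced, $g_{ij}\le d^2$ and $\sum_jg_{ij}=nd$. Moreover $\frac12g_{ij}\le m_{ij}\le\kappa^{-1}g_{ij}$. Therefore, for all $i$ and $j$,
\begin{equation}\label{eq:m}
m_{ji}\le Hm_{ij},\qquad \frac{m_{ij}}{\sum_lm_{il}}\le\frac{Hd}{n}.
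\end{equation}

Let $1<\rho\le\max_ir_i$. We claim that at least $n/(6H^2d)$ indices $j$ satisfy
\begin{equation}\label{eq:band}
\frac{\rho}{2H}\le r_j\le2H^2\rho .
\end{equation}
The set $J=\{j:r_j<\rho\}$ and its complement are both non-empty. Summing \eqref{eq:stat} over $i\notin J$, we get
$$\sum_{i\notin J}\sum_{j\in J}(r_im_{ij}-r_jm_{ji})=0.$$
Fix $i\notin J$ for which the inner sum is at most $0$, and consider the probability vector $\mu_j=m_{ij}/\sum_lm_{il}$. By \eqref{eq:m},
\begin{equation}\label{eq:cut}
r_i\,\mu(J)\le H\sum_{j\in J}r_j\mu_j .
\end{equation}
In particular $\rho\le r_i\le H\rho$. Then \eqref{eq:stat} and \eqref{eq:m} give $\sum_jr_j\mu_j\le Hr_i\le H^2\rho$.

Let $J_-$, $J_0$ and $J_+$ be the sets of indices $j$ for which $r_j$ is respectively below, inside and above the interval \eqref{eq:band}. The last inequality gives $\mu(J_+)\le\frac12$. Since $J_-\subset J\subset J_-\cup J_0$, inequality \eqref{eq:cut} gives
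$$\rho\,\mu(J_-)\le\tfrac12\rho\,\mu(J_-)+H\rho\,\mu(J_0),$$
that is, $\mu(J_-)\le2H\mu(J_0)$. Hence $\frac12\le(2H+1)\mu(J_0)$, and so $\mu(J_0)\ge1/(6H)$. As $\mu_j\le Hd/n$, the claim follows.

For $\rho=(5H^3)^k$, $k=1,2,\dots$, the intervals \eqref{eq:band} are pairwise disjoint. So at most $6H^2d$ of these values of $\rho$ are at most $\max_ir_i$. This gives $\max_ir_i\le L$.
\end{proof}

\subsection{Keeping the forms balanced}

A \emph{chain} is a finite or infinite sequence of forms $P(0),P(1),\dots$ such that $\kappa P(k)\le P(k+1)\le\frac12P(k)$. We extend it to real times by linear interpolation, so that $t\mapsto P(t)$ is decreasing. Given $n$ chains $P_1,\dots,P_n$ and $t=(t_1,\dots,t_n)$, we put $S(t)=\frac1n\sum_iP_i(t_i)$. We say that $t$ is balanced if the forms $P_i(t_i)$ are.

\begin{lemma}\label{lem:flow}
Suppose that $t$ is balanced and that each chain $P_i$ is defined at least up to time $\lceil t_i\rceil+L$. Then there is a balanced $t'$ with $t_i+1\le t_i'\le t_i+L$ for all $i$.
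\end{lemma}

\begin{proof}
Put $k_i=\lfloor t_i\rfloor$ and $\Delta_i=P_i(k_i)-P_i(k_i+1)$. On the interval $[k_i,k_i+1]$ the derivative of $P_i$ is $-\Delta_i$, and we have $\frac12P_i\le\Delta_i\le\kappa^{-1}P_i$. The speeds define a Lipschitz vector field near the cube $\prod_i[k_i,k_i+1]$. We let $t$ evolve in this cube by the equations $\dot t_i=r_i(t)$. Then $\dot S=-\frac1n\sum_jr_j\Delta_j$. Since $\sum_jm_{ij}=n\tr(S^{-1}\Delta_i)$, the derivative of $\tr(S^{-1}P_i)$ along the motion is
$$\frac1n\sum_jr_j\tr(S^{-1}\Delta_jS^{-1}P_i)-r_i\tr(S^{-1}\Delta_i)
=\frac1n\Big(\sum_jr_jm_{ji}-r_i\sum_jm_{ij}\Big)=0.$$
So $t$ stays balanced, and the speeds stay in $[1,L]$ by Lemma \ref{lem:speeds}. When $t$ reaches an upper face of the cube, we continue in the next cube. All coordinates increase, so only finitely many cubes are visited in one unit of time. We let $t'$ be the position reached at the end of this unit of time.
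\end{proof}

\subsection{The induction}

We first bring the $n$ systems to a common starting point. Let $R_i$ be the form at the root of the $i$-th system. Choose an integer $T$ so large that the eigenvalues of all the $R_i^{1/T}$ lie in $[\frac12,2]$, and put
$$P_i(k)=4^{T-k}R_i^{k/T}\qquad(0\le k\le T).$$
Since $\kappa\le1/8$, this is a chain from $4^TI$ to $R_i$. Every branch of the $i$-th system extends this chain. We number the cells along a branch accordingly, as $(c_i(k),P_i(k))$ with $k\ge T$.

A \emph{state} consists of a balanced $t$, with all $t_i\ge T$, together with a finite branch in each system, the $i$-th branch ending at the index
$$h_i=\lceil t_i\rceil+L .$$
States exist. Indeed, choose any infinite branches. Then $t=0$ is balanced. We apply Lemma \ref{lem:flow} $T$ times and cut the branches.

Put $\epsilon=(\kappa^{L+1}/d)^{1/2}$. The \emph{middle ellipsoid} of a state is
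$$\sum_ic_i(h_i)+\epsilon n\,\E(S(t)).$$
It plays the role of the middle inscribed disk of \cite{B}.

\begin{lemma}\label{lem:step}
If a point $z$ lies in the middle ellipsoid of a state, then it lies in the middle ellipsoid of another state, whose branches extend the previous ones and which satisfies $t'_i\ge t_i+1$ for all $i$.
\end{lemma}

\begin{proof}
After a linear change of coordinates we may assume that $S(t)=I$. Then $P_i(t_i)\le dI$, and the error $\xi=z-\sum_ic_i(h_i)$ satisfies $|\xi|\le\epsilon n$. Since $h_i-\lfloor t_i\rfloor\le L+1$, we also have
\begin{equation}\label{eq:last}
\kappa^{L+1}P_i(t_i)\le P_i(h_i)\le dI .
\end{equation}
Take $t'$ from Lemma \ref{lem:flow} and put $h'_i=\lceil t'_i\rceil+L$, so that $1\le h_i'-h_i\le L$. As $t'_i\le h_i$, the vector $t'$ is balanced however we extend the branches. By \eqref{eq:last},
\begin{equation}\label{eq:S}
S(t')\ge\kappa^{L+1}I .
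\end{equation}

We share the error among the summands by setting $y_i=\frac1nP_i(t_i)\xi$. Then $\sum_iy_i=\xi$. The vector $\frac1nP_i(t_i)^{1/2}\xi$ has length at most $\epsilon\sqrt d$, so by \eqref{eq:last}
$$y_i\in\epsilon\sqrt d\;\E(P_i(t_i))\subset\E(P_i(h_i)).$$

We now extend the $i$-th branch up to the index $h'_i$ at random, independently for the different $i$. By (T2), we can draw the first new son so that the displacement of the center has mean $y_i$, and each later son so that the displacement has conditional mean $0$. By (T2) and \eqref{eq:last}, every displacement has length at most $\sqrt d/\kappa$. The new error $\xi'=z-\sum_ic_i(h'_i)$ is thus a sum of at most $nL$ martingale differences, each with mean square at most $d/\kappa^2$. So for some choice of the extensions,
$$|\xi'|^2\le nLd\,\kappa^{-2}\le\epsilon^2n^2\kappa^{L+1},$$
where the second inequality is \eqref{eq:n}. By \eqref{eq:S}, this gives $\xi'\in\epsilon n\,\E(S(t'))$.
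\end{proof}

Fix a state and a point $z$ of its middle ellipsoid, and apply Lemma \ref{lem:step} indefinitely. We get an infinite branch in each system. By (T3), the centers along the $i$-th branch converge to a point $x_i\in K_i$. All the $t_i$ tend to infinity, so $S(t)$ tends to $0$, and $z=x_1+\dots+x_n$. Hence $K_1+\dots+K_n$ contains the middle ellipsoid of the initial state. This proves Theorem A. \qed

\section{Proof of Theorem B}

It remains to prove parts 2 and 3, which we call the smooth case and the analytic case. Functions, charts and submanifolds are taken in the corresponding class. We will select a tree of pieces whose parametrizations stay close, up to affine maps, to a compact family of polynomial maps. Such renormalized parametrizations play the role of the limit geometries of the one-dimensional theory \cite{MY}.

\subsection{Choice of coordinates}

Let $Y$ be a submanifold containing $K$ whose dimension $k$ is as small as possible. In the smooth case $k=d$, so $Y$ is open. In the analytic case we may assume that $k\ge1$, since otherwise $K$ is finite. No piece $f_w(K)$ lies in a submanifold of dimension less than $k$, because the preimage of that submanifold under $f_w$ would contain $K$.

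\begin{lemma}\label{lem:flat}
Let $O\subset Y$ be the domain of a chart. If a function on $O$ vanishes on $K\cap O$, then so do all its partial derivatives.
\end{lemma}

\begin{proof}
Suppose that its differential is non-zero at some $x\in K\cap O$. Then a small piece containing $x$ lies in a submanifold of dimension $k-1$, which is impossible. So the first derivatives vanish on $K\cap O$, and we iterate.
\end{proof}

In the analytic case, we apply the lemma to the local equations of $Y$ composed with $f_a$. It shows that each $f_a$ maps a neighborhood of $K$ in $Y$ into $Y$. In the smooth case this is obvious. We replace $Y$ by the set of its points at distance less than some small number from $K$. Then $f_a(Y)\subset Y$ for all $a$, and in the analytic case $F$ is defined on $Y$.

Let $g$ be the restriction of $f_1$ to $Y$, and let $p\in K$ be its fixed point. We use the classical normal form of a contraction, due to Poincar\'e and Dulac in the analytic case and to Sternberg in the smooth case (see \cite{IY,S}).

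\begin{thm}
Let $g$ be a germ of $C^\infty$ (resp.\ real-analytic) diffeomorphism of $(\R^k,0)$ such that all eigenvalues of $Dg(0)$ have modulus less than $1$. Then $g$ is conjugate, by a germ of $C^\infty$ (resp.\ real-analytic) diffeomorphism, to a polynomial map which commutes with the semisimple part of its linear part.
\end{thm}

We work in such coordinates on $Y$ near $p=0$. The iterates $g^N$ commute with the same semisimple matrix, so they contain only resonant monomials. There are finitely many of these, so the degrees of the $g^N$ are bounded by some $D_0$. After a linear change of coordinates, there are a closed Euclidean ball $B$ centered at $0$ and a number $\theta<1$ such that $\|Dg\|\le\theta$ on $B$.

We put $K^\circ=K\cap\operatorname{int}B$. If $x\in K^\circ$ and $v$ is a long word with $x\in f_v(K)$, then $f_v(B)$ is contained in $B$ and is as close to $x$ as we wish. By Lemma \ref{lem:flat}, a function on $B$ which is analytic in these coordinates, and not identically zero, cannot vanish on a non-empty open subset of $K^\circ$.

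Fix an integer $q\ge1$. We say that a map $\Phi:B\to\R^q$ is \emph{regular} at $x$ if its partial derivatives of orders $1,\dots,q$ at $x$ span $\R^q$. This property is invariant under changes of variable. The next lemma is the usual Wronskian argument.

\begin{lemma}\label{lem:wronski}
If $\Phi:B\to\R^q$ is analytic and its image is not contained in a hyperplane, then $\Phi$ is regular on an open dense subset of $K^\circ$.
\end{lemma}

\begin{proof}
The non-regular points are the zeros of an analytic function, namely a sum of squares of minors. So it is enough to find one regular point in $B$. Let $W_j(x)$ be the span of the derivatives of orders $1,\dots,j$ at $x$, with $W_0=0$. On some open ball the dimensions of $W_0,\dots,W_q$ are constant. If $\dim W_q<q$ there, then $W_j=W_{j+1}$ for some $j<q$. The bundle $W_j$ is then stable under differentiation, so it is a constant proper subspace, and it contains $W_1$. Thus $\Phi$ maps this ball into a hyperplane. By analyticity it maps $B$ into that hyperplane, a contradiction.
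\end{proof}

\subsection{Renormalization}

Composition with $g$ is an invertible linear map of the space of $q$-jets at $0$ of real functions, taken modulo constants. Fix a norm on this space, and denote the jet of $\phi$ by $j\phi$. There is $\lambda\in(0,1)$ such that
$$\|j(\phi\circ g)\|\ge\lambda\|j\phi\|$$
for all $\phi$. We fix an integer $s>q$ with $\theta^s<\lambda$, and we put $D=(s-1)D_0$.

Let $\nu$ be a probability measure whose support is the closure of $K^\circ$. For $\Phi:B\to\R^q$, let $c(\Phi)$ and $P(\Phi)$ be the mean and the covariance matrix of $\Phi$ under $\nu$. When $P(\Phi)$ is positive definite, we put
$$\widehat\Phi=P(\Phi)^{-1/2}\big(\Phi-c(\Phi)\big).$$
Let $\N$ be the set of polynomial maps $B\to\R^q$ of degree at most $D$, with mean $0$ and covariance $I$. No non-zero polynomial vanishes on $K^\circ$, so the $L^2(\nu)$ norm is a norm on polynomials, and $\N$ is compact. Let $M\ge1$ be a bound on $B$ for all the maps of $\N$.

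We say that $\Phi$ is \emph{$\delta$-good} if $P(\Phi)$ is positive definite and $\widehat\Phi$ is at distance less than $\delta$ from $\N$ in $C^s(B)$. We use the Euclidean norm in the target. Composing $\Phi$ on the left with an invertible affine map changes $\widehat\Phi$ by an orthogonal map, so it does not affect this property.

\begin{lemma}\label{lem:renorm}
Let $\sigma,M_1,\delta>0$. There are an integer $N\ge1$ and a number $\gamma>0$ with the following property. If $\|\Phi\|_{C^s(B)}\le M_1$ and $\|j\langle u,\Phi\rangle\|\ge\sigma$ for all unit vectors $u$, then $\Phi\circ g^N$ is $\delta$-good and $P(\Phi\circ g^N)\ge\gamma I$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $N$ and $\Phi$. Write $\Phi=\Pi+R$, where $\Pi$ is the Taylor polynomial of degree $s-1$ at $0$. For a unit vector $u$, the function $\langle u,\Pi\circ g^N\rangle$ is a polynomial of degree at most $D$, and its jet has norm at least $\sigma\lambda^N$. All norms on such polynomials modulo constants are equivalent. So $P(\Pi\circ g^N)\ge c_1\lambda^{2N}I$ for some $c_1>0$.

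The map $g^N$ has degree at most $D_0$ and is $O(\theta^N)$ on $B$, so its derivatives are $O(\theta^N)$ too. For $0\le l\le s$, the derivatives of order $l$ of $R$ are $O(\theta^{(s-l)N})$ on $g^N(B)$. In the chain rule, each of them is multiplied by $l$ derivatives of $g^N$. Hence $\|R\circ g^N\|_{C^s(B)}=O(\theta^{sN})$.

Let $A$ be the affine map which normalizes $\Pi\circ g^N$, so that $A\circ\Pi\circ g^N\in\N$. Its linear part has norm $O(\lambda^{-N})$. So $A\circ\Phi\circ g^N$ is at distance $O((\theta^s/\lambda)^N)$ from $\N$. In particular its mean tends to $0$ and its covariance tends to $I$, uniformly in $\Phi$. For $N$ large it is therefore $\delta$-good, and so is $\Phi\circ g^N$. We can take $\gamma=c_1\lambda^{2N}/2$.
\end{proof}

\subsection{Construction of a system}

\begin{lemma}\label{lem:system}
Let $\Phi:B\to\R^q$ be $C^\infty$ and regular at some point of $K^\circ$. Then $\tk(\Phi(K\cap B))>0$.
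\end{lemma}

\begin{proof}
Put $\eta=1/(3M)$. Let $\Psi\in\N$ and let $u$ be a unit vector. The function $\langle u,\Psi\rangle$ has mean $0$ and variance $1$, and it is bounded by $M$. So its positive part has mean at least $1/(2M)$, and $\langle u,\Psi\rangle>\eta$ on a non-empty open subset of $K^\circ$. By Lemma \ref{lem:wronski}, this subset contains a point where $\Psi$ is regular. Taking $f_v(B)$ close to this point, we find a word $v$ with $f_v(B)\subset B$ and a number $\sigma>0$ such that:
\begin{itemize}
\item[(i)] $\langle u,\Psi\circ f_v\rangle>\eta$ on $B$;
\item[(ii)] $\Psi(f_v(B))$ has diameter less than $1/2$;
\item[(iii)] $\|j\langle u',\Psi\circ f_v\rangle\|>\sigma$ for all unit vectors $u'$.
\end{itemize}
These conditions are open in $(\Psi,u)$ for the $C^s$ topology. By compactness, there are a finite set $\mathcal V$ of such words and numbers $\sigma>0$ and $\delta\in(0,1)$ with the following property: for every $\Psi$ at distance less than $\delta$ from $\N$ and every unit vector $u$, some $v\in\mathcal V$ satisfies (i), (ii) and (iii). The maps $\Psi\circ f_v$ which occur are bounded in $C^s(B)$ by some $M_1$. Let $N$ and $\gamma$ be given by Lemma \ref{lem:renorm}.

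We call a word $w$ good if $f_w(B)\subset B$ and $\Phi_w=\Phi\circ f_w$ is $\delta$-good. To such a word we attach the cell
$$\big(c(\Phi_w),\ \eta^2P(\Phi_w)\big).$$
There is a good word. Indeed, by hypothesis $\Phi\circ f_v$ is regular at $0$ for some $v$ with $f_v(B)\subset B$. By Lemma \ref{lem:renorm}, applied with constants suited to this map, $v$ followed by enough letters $1$ is good. We take this word as the root.

Let $w$ be good and let $\Psi=\widehat{\Phi_w}$. The sons of $w$ are the words $wv1^N$, where $v\in\mathcal V$ satisfies (ii) and (iii) for $\Psi$. They are good by Lemma \ref{lem:renorm}.

We check (T1) and (T2) after applying the affine map which sends $\Phi_w$ to $\Psi$. The cell of $w$ becomes $(0,\eta^2I)$, and the cell of a son becomes $(c(\Psi'),\eta^2P(\Psi'))$ with $\Psi'=\Psi\circ f_v\circ g^N$. By Lemma \ref{lem:renorm} and (ii),
$$\gamma I\le P(\Psi')\le\tfrac14I .$$
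The center $c(\Psi')$ lies in the convex hull of $\Psi(f_v(B))$, so it has norm at most $M+1$. By (i), for every unit vector $u$ some son satisfies $\langle u,c(\Psi')\rangle>\eta$. So the convex hull of the centers of the sons contains the ball $\E(\eta^2I)$. Thus (T1) and (T2) hold with
$$\kappa=\min\Big(\frac18,\ \gamma,\ \frac{\eta}{M+1}\Big).$$
Along an infinite branch, the sets $f_w(B)$ decrease to a point $x\in K\cap B$, and the centers converge to $\Phi(x)$. This is (T3).
\end{proof}

\begin{proof}[End of the proof of Theorem B]
In the smooth case, we take $q=d$ and let $\Phi$ be the inverse of our chart. Its differential is invertible, so it is regular at $0\in K^\circ$. Lemma \ref{lem:system} gives $\tk(K)>0$.

In the analytic case, $K$ meets finitely many connected components $Y_1,\dots,Y_l$ of $Y$, and $F(K)$ is the union of the compact sets $X_i=F(K\cap Y_i)$. By Lemma \ref{lem:flat} and analytic continuation, $X_i$ and $F(Y_i)$ have the same affine hull. Suppose that this hull is not a point. We identify it with $\R^q$, changing the value of $q$. Choose a word $w$ with $f_w(p)\in Y_i$. Then $f_w(B)$ is contained in $Y_i$ and has non-empty interior in it. By analytic continuation, the image of $\Phi=F\circ f_w:B\to\R^q$ is not contained in a hyperplane. By Lemmas \ref{lem:wronski} and \ref{lem:system}, the set $\Phi(K\cap B)$ has positive thickness. It is contained in $X_i$, so $X_i$ has positive thickness as well.
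\end{proof}

\end{document}
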